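\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bL}{\mathbb L}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\on}{\operatorname}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Fano}[1]{\on{Fano}_{#1}}

\begin{document}
\title{On the cohomology of Fano varieties and binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the formula of Chen, Vilonen and Xue for the cohomology of the Fano varieties of linear spaces on a smooth intersection of two quadrics in $\bP^{2g+1}$, by cutting these varieties into affine bundles over spaces of binary forms.
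\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of the main theorem of \cite{CVX}. Let $X\subset\bP^{2g+1}$, $g\geq1$, be a smooth complete intersection of two quadrics over $\bC$, and let $\Fano k$ be the variety of $k$-planes on $X$. The pencil of quadrics through $X$ has $2g+2$ singular members, and we write $C$ for the double cover of $\bP^1$ branched at them. Classically, $\Fano{g-1}$ is the Jacobian of $C$ \cite{Re,Do}, and $\Fano{g-2}$ is a moduli space of rank two bundles on $C$ \cite{DR}.

The variety $\Fano{g-i}$ has dimension $d_i=(g-i+1)(2i-1)$. Following \cite{CVX}, we put
\[
\bar H^k(\Fano{g-i},\bC)=H^{d_i-k}(\Fano{g-i},\bC),\qquad \bar\wedge^jH^1(C,\bC)=\wedge^{g-j}H^1(C,\bC).
\]

\begin{thm}[{\cite[Theorem 1.1]{CVX}}]\label{thm-fano}
Let $2\leq i\leq g$. Then
\[
\bar H^k(\Fano{g-i},\bC)\cong\bigoplus_{j=i-1}^gN_i(k,j)\,\bar\wedge^jH^1(C,\bC),
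\]
where the multiplicities, which do not depend on $g$, are given by
\[
\sum_kN_i(k,j)q^k=q^{-(j-i+1)(2i-1)}(1-q^{4j})\frac{\prod_{l=j-i+2}^{i+j-2}(1-q^{2l})}{\prod_{l=1}^{2i-2}(1-q^{2l})}.
\]
\end{thm}

The original proof uses the decomposition theorem, the Fourier transform of perverse sheaves, a Springer correspondence for $(\mathrm{SL}(2g+2),\mathrm{SO}(2g+2))$, and a basic hypergeometric identity due to Stanton. We replace all of these by linear algebra, which gives a stronger statement. Let $K_0(\mathrm{Var})$ be the Grothendieck ring of complex varieties, $\bL=[\bA^1]$, and $Z_C(t)=\sum_{n\geq0}[\Sym^nC]\,t^n$.

\begin{thm}\label{thm-class}
Let $1\leq i\leq g$. The class of $\Fano{g-i}$ in $K_0(\mathrm{Var})$ is the coefficient of $t^{g+1-i}$ in
\[
\frac{(1-\bL^{2i-1}t^2)\,Z_C(\bL^{i-1}t)}{\prod_{l=0}^{i-2}(1-\bL^lt)\,\prod_{l=i+1}^{2i-1}(1-\bL^lt)}.
\]
\end{thm}

Belmans et al.\ \cite{B+} extended the method of \cite{CVX} to Hodge structures and conjectured a formula for $[\Fano k]$. Theorem \ref{thm-class} proves that conjecture over $\bC$ (Remark \ref{rmk-conj}). The closest earlier work is by Ji and Suzuki \cite{JS2}, who proved it for $k=0,1$ and so obtained a geometric proof of Theorem \ref{thm-fano} in those cases. They analyze the exceptional loci of their birational map \cite{JS1} from $\Fano k$ to a symmetric power of a quadric fibration. We use instead the classical projection of $X$ from a maximal linear subspace, which treats all $k$ at once. The proof has three steps.

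\noindent Step 1: We write the two quadrics in coordinates indexed by binary forms, so that they are linear in the coordinates along a $(g-1)$-plane. Lifting a linear space from the target of the projection back to $X$ is then a system of linear equations.

\noindent Step 2: We show that this system is solvable exactly when one binary form divides another, and that this divisibility describes an effective divisor on $C$.

\noindent Step 3: The remaining parameters are pairs of spaces of binary forms $K,I$ with $xK+yK\subset I$. They do not depend on $C$, and we count them by comparing leading terms.

Two ingredients have a history of their own. The description of divisors in Step 2 is a variant of the Jacobi--Mumford coordinates \cite[Chapter IIIa]{Mu}. The varieties in Step 3 are quiver Grassmannians of the Kronecker quiver, whose Euler characteristics, point counts and Poincar\'e polynomials were found in \cite{CZ}, \cite{Sz} and \cite{CE} respectively. We prove what we need about both.

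Section \ref{sec-forms} contains the normal form and three lemmas on binary forms. Section \ref{sec-coh} proves the two theorems, and then recovers the compatibility of Theorem \ref{thm-fano} with monodromy \cite{CVX} and with Hodge structures \cite{B+}.

\section{Binary forms and the pencil of quadrics}\label{sec-forms}

We write $P_d$ for the space of forms of degree $d$ in $x,y$, with $P_d=0$ for $d<0$, and $p_l=x^ly^{g-l}$, $0\leq l\leq g$, for the monomial basis of $P_g$. A dot denotes the product in a symmetric square $S^2E$, and juxtaposition denotes the product of forms.

Two standard rules in $K_0(\mathrm{Var})$ will be used without comment. First, a bijective morphism is a piecewise isomorphism, so its source and target have the same class. Second, suppose that $Y\to B$ is defined, locally on $B$, by affine-linear equations in $B\times\bA^N$, and that all fibers are non-empty of dimension $n$. Then $Y\to B$ is Zariski locally trivial and $[Y]=\bL^n[B]$. We call such a $Y$ an affine bundle of rank $n$.

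We also recall two basic facts from \cite[Proposition 2.1, Theorem 2.6]{Re}. Quadratic forms $Q_1,Q_2$ on $\bC^{2g+2}$, with $Q_1$ non-degenerate, define a smooth complete intersection if and only if $\det(aQ_1-Q_2)$ has distinct roots $a_1,\dots,a_{2g+2}$, and then $Q_1=\sum X_l^2$ and $Q_2=\sum a_lX_l^2$ in suitable coordinates. In this case the Fano scheme $\Fano{g-i}$ is smooth and projective of dimension $d_i$.

\subsection{The pencil $(Q_1,Q_2)$}
Let $a_1,\dots,a_{2g+2}$ be the roots attached to $X$, and write
\[
D=\prod_l(x-a_ly)=x^{2g+2}+yR,\qquad R=\sum_{l=0}^{2g+1}c_l\,x^ly^{2g+1-l}.
\]
Let $V=P_{g-1}\oplus P_g^*\oplus\bC$. For $(u,w,z)\in V$ put $w_l=w(p_l)$ and
\begin{equation}\label{eqn-pencil}
Q_1=w(yu)+2zw_g-\sum_{l=0}^gc_{2l+1}w_l^2,\qquad
Q_2=w(xu)-z^2+\sum_{l=0}^gc_{2l}w_l^2.
\end{equation}

\begin{lemma}\label{lem-normal}
$X$ is projectively equivalent to $\{Q_1=Q_2=0\}\subset\bP(V)$.
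\end{lemma}
\begin{proof}
Fix $(a,b)\neq(0,0)$ and consider $aQ_1-bQ_2$. The subspace $P_{g-1}$ is isotropic, and $u\in P_{g-1}$ pairs with $(u',w,z)$ by $w((ay-bx)u)$. So $P_{g-1}$ meets the radical trivially, and its orthogonal is defined by the condition that $w$ be a multiple $\tau\on{ev}_{(a,b)}$ of evaluation at $(a,b)$. The form induced on $P_{g-1}^\perp/P_{g-1}$ is
\[
bz^2+2a^{g+1}z\tau-R(a,b)\tau^2,
\]
with discriminant $4D(a,b)$. Hence $aQ_1-bQ_2$ is degenerate exactly when $D(a,b)=0$. In particular $Q_1$ is non-degenerate, and this pencil has the same diagonal form as that of $X$.
\end{proof}

\subsection{The varieties $M_n$}
Put
\[
\Phi(z)=yz^2+2x^{g+1}z-R.
\]
For $n\geq0$ let $M_n$ be the variety of pairs $(f,h)$, where $f\in\bP(P_n)$ and $h$ is a section of $\cO(g)$ over the subscheme $\{f=0\}\subset\bP^1$ satisfying $\Phi(h)=0$. For $n\leq g$ this says that $h\in P_g/fP_{g-n}$ and that $f$ divides $\Phi(h)$.

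\begin{lemma}\label{lem-divisors}
We have $\sum_{n\geq0}[M_n]\,t^n=(1-t)(1-\bL t^2)\,Z_C(t)$.
\end{lemma}
\begin{proof}
Let $\pi:C^\circ\to\bP^1$ be the curve $\Phi(z)=0$ in the total space of $\cO(g)$. Its fiber over $y=0$ is one reduced point. Since $(yz+x^{g+1})^2=D+y\Phi(z)$, the substitution $v=yz+x^{g+1}$ identifies $C^\circ$ with the complement of one point $\infty$ in $C=\{v^2=D\}$.

Taking the graph of $h$ identifies the points of $M_n$ with the effective divisors $\Delta$ of degree $n$ on $C^\circ$ for which $\pi|_\Delta$ is a closed embedding. This condition means that $\Delta$ meets each fiber in length at most one, that is, $\Delta$ contains no divisor $\pi^*(a)$ with $a\in\bA^1=\{y\neq0\}$. Every effective divisor on $C$ is uniquely a sum $\Delta+\pi^*A+\nu\infty$, with $\Delta$ of this kind, $A$ an effective divisor on $\bA^1$, and $\nu\geq0$. So addition of divisors gives a bijective morphism
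\[
\coprod_{n+2l+\nu=N}M_n\times\Sym^l\bA^1\longrightarrow\Sym^NC.
\]
As $\Sym^l\bA^1\cong\bA^l$, the lemma follows.
\end{proof}

\subsection{An exact sequence}
Let $I\subset P_g$ be a non-zero subspace and $E=P_g/I$. Let $f$ be the greatest common divisor of the elements of $I$, and $n=\deg f$. Define linear maps
\begin{equation}\label{eqn-sequence}
E\otimes P_{g-1}\xrightarrow{\ \delta\ }S^2E\oplus S^2E\xrightarrow{\ \mu\ }P_{2g+1}/fP_{2g+1-n}\longrightarrow0
\end{equation}
by $\delta(\varphi\otimes u)=(\varphi\cdot yu,\ \varphi\cdot xu)$ and $\mu(\varphi\cdot\varphi',\ \psi\cdot\psi')=x\varphi\varphi'-y\psi\psi'$.

\begin{lemma}\label{lem-exact}
The sequence \eqref{eqn-sequence} is exact. In particular $\dim\on{coker}\delta=n$.
\end{lemma}
\begin{proof}
Consider first the same maps with $P_g$ in place of $E$ and with $P_{2g+1}$ as the target of $\mu$. Clearly $\mu\delta=0$ and $\mu$ is onto. The middle term is spanned by $A_{k,l}=(p_k\cdot p_l,0)$ and $B_{k,l}=(0,-p_k\cdot p_l)$, both symmetric in $k,l$. The image of $\delta$ is spanned by the elements $A_{k,l}-B_{k,l+1}$ with $l<g$. Modulo this image, every $A_{k,l}$ except $A_{g,g}$ equals one of the $B$'s, and
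\[
B_{k,l+1}\equiv A_{k,l}=A_{l,k}\equiv B_{k+1,l}\qquad(k,l<g),
\]
so the class of $B_{k,l}$ depends only on $k+l$. Thus the cokernel is spanned by $2g+2$ elements, and $\mu$ maps it isomorphically onto $P_{2g+1}$.

Passing from $P_g$ to $E$ divides each copy of $S^2P_g$ by $I\cdot P_g$. Hence it divides the cokernel $P_{2g+1}$ by $xIP_g+yIP_g=IP_{g+1}$, and it remains to see that $IP_{g+1}=fP_{2g+1-n}$. Put $d=g-n$. The case $d=0$ is clear. Otherwise $f^{-1}I\subset P_d$ has no common zero, so it contains two coprime forms $\varphi,\psi$. Then $\varphi P_{g+1}\cap\psi P_{g+1}=\varphi\psi P_{g+1-d}$, so $\varphi P_{g+1}+\psi P_{g+1}$ has dimension $2(g+2)-(g+2-d)=g+2+d$. It is therefore all of $P_{g+1+d}$.
\end{proof}

\subsection{The varieties $\Gamma_i(m,e)$}
For $i,m,e\geq0$ put $d=m+i+e-1$ and
\[
\Gamma_i(m,e)=\{(K,I)\mid K\subset P_{d-1},\ I\subset P_d,\ \dim K=m,\ \dim I=m+i,\ xK+yK\subset I\}.
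\]
Thus $e$ is the codimension of $I$. We take this variety to be empty if $m<0$ or $e<0$. For $i\geq1$ let $\Gamma_i^\circ(m,e)$ be the open subset where the elements of $I$ have no common factor.

If $(K,I)\in\Gamma_i(m,e)$ and $f=\gcd(I)$ has degree $n$, then $f$ divides $xu$ and $yu$, hence $u$, for all $u\in K$. Therefore $(f,K,I)\mapsto(fK,fI)$ is a bijective morphism
\begin{equation}\label{eqn-gcd}
\coprod_{n=0}^e\bP(P_n)\times\Gamma_i^\circ(m,e-n)\longrightarrow\Gamma_i(m,e).
\end{equation}

\begin{lemma}\label{lem-kronecker}
For $i\geq1$ we have
\[
\sum_{m,e}[\Gamma_i^\circ(m,e)]\,s^mt^e=\prod_{l=0}^{i-1}(1-\bL^ls)^{-1}\prod_{l=2}^{i}(1-\bL^lt)^{-1}.
\]
\end{lemma}
\begin{proof}
Let $G_i(s,t)=\sum[\Gamma_i(m,e)]s^mt^e$. By \eqref{eqn-gcd}, the left hand side is $(1-t)(1-\bL t)G_i(s,t)$. So it suffices to show that, for all $i\geq0$,
\begin{equation}\label{eqn-G}
G_i(s,t)=\prod_{l=0}^{i-1}(1-\bL^ls)^{-1}\prod_{l=0}^{i}(1-\bL^lt)^{-1}.
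\end{equation}
Set $y=1$. Then $P_d$ is the space of polynomials in $x$ of degree at most $d$, and the condition on $(K,I)$ reads $K+xK\subset I$. If $K\neq0$ then $K+xK$ is larger than $K$. Hence $i=0$ forces $K=I=0$, and $G_0=(1-t)^{-1}$.

Let $i\geq1$. If $I\subset P_{d-1}$ then $K\subset P_{d-2}$, so these pairs form a copy of $\Gamma_i(m,e-1)$. Its complement $\Gamma_i'(m,e)$ has generating function $G_i'=(1-t)G_i$. For $(K,I)\in\Gamma_i'(m,e)$ put $K_0=K\cap P_{d-2}$ and $I_0=I\cap P_{d-1}$. There are two cases.

(a) $K=K_0$. Then $(K_0,I_0)$ is an arbitrary point of $\Gamma_{i-1}(m,e)$, and $I=I_0+\bC\varphi$, where $\varphi$ is any monic polynomial of degree $d$, taken modulo $I_0$. This is an affine bundle of rank $e$.

(b) $K\neq K_0$. Then $K=K_0+\bC u$ with $u$ monic of degree $d-1$, and necessarily $u\in I_0$ and $I=I_0+\bC xu$. Here $(K_0,I_0)$ is an arbitrary point of $\Gamma_i'(m-1,e)$, and $u$ is any monic element of $I_0$ of degree $d-1$, taken modulo $K_0$. This is an affine bundle of rank $\dim I_0-1-\dim K_0=i-1$.

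Thus $G_i'(s,t)=G_{i-1}(s,\bL t)+\bL^{i-1}s\,G_i'(s,t)$. Equivalently,
\[
(1-t)(1-\bL^{i-1}s)\,G_i(s,t)=G_{i-1}(s,\bL t),
\]
and \eqref{eqn-G} follows by induction.
\end{proof}

\section{Cohomology of Fano varieties}\label{sec-coh}

We now fix $1\leq i\leq g$ and put $r=g+1-i$. By Lemma \ref{lem-normal}, $\Fano{g-i}$ is the variety of $r$-dimensional subspaces of $V$ on which both forms \eqref{eqn-pencil} vanish.

\subsection{A stratification of $\Fano{g-i}$}

\begin{prop}\label{prop-strata}
We have
\[
[\Fano{g-i}]=\sum_{m+e+n=r}\bL^{(e+n)(i-1)}\,[\Gamma_i^\circ(m,e)]\,[M_n].
\]
\end{prop}
\begin{proof}
Let $U\in\Fano{g-i}$ and let $\bar U$ be its projection to $P_g^*$. Write $I\subset P_g$ for the annihilator of $\bar U$, so that $E=P_g/I$ is the dual of $\bar U$. Since $Q_2(u,0,z)=-z^2$, the kernel of $U\to\bar U$ is a subspace $K$ of $P_{g-1}$. If $m=\dim K$, then $\dim E=r-m$ and $\dim I=m+i>0$. There are unique linear maps $\zeta:\bar U\to\bC$ and $\alpha:\bar U\to P_{g-1}/K$ such that
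\begin{equation}\label{eqn-U}
U=\{(u,w,\zeta(w))\mid w\in\bar U,\ u\bmod K=\alpha(w)\}.
\end{equation}
We regard them as elements $\zeta\in E$ and $\alpha\in E\otimes(P_{g-1}/K)$.

Conversely, any quadruple $(K,I,\zeta,\alpha)$ with $\dim I=\dim K+i$ defines an $r$-dimensional subspace by \eqref{eqn-U}. Let us determine when $Q_1$ and $Q_2$ vanish on it. Adding $u\in K$ to a vector of $U$ changes their values by $w(yu)$ and $w(xu)$. So we must have
\begin{equation}\label{eqn-KI}
xK+yK\subset I.
\end{equation}
Assume \eqref{eqn-KI}. Then the map $\delta$ of \eqref{eqn-sequence} factors through $E\otimes(P_{g-1}/K)$, and $Q_1,Q_2$ descend to quadratic forms on $\bar U$, that is, to elements of $S^2E$. By \eqref{eqn-pencil}, this pair of elements is $\delta(\alpha)+\rho(\zeta)$, where
\[
\rho(\zeta)=\Big(2\zeta\cdot p_g-\sum_lc_{2l+1}\,p_l\cdot p_l,\ \ -\zeta\cdot\zeta+\sum_lc_{2l}\,p_l\cdot p_l\Big).
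\]
The remaining condition is therefore the linear system $\delta(\alpha)=-\rho(\zeta)$ for $\alpha$.

Let $f=\gcd(I)$ and $n=\deg f$, and let $h$ be the image of $\zeta$ in the $n$-dimensional space $P_g/fP_{g-n}$. We have
\[
\mu(\rho(\zeta))=2x^{g+1}\zeta+y\zeta^2-\sum_l(c_{2l+1}x+c_{2l}y)p_l^2=\Phi(h)\pmod f.
\]
By Lemma \ref{lem-exact}, the system is solvable if and only if $(f,h)\in M_n$. In that case its solutions form an affine space of dimension
\[
(r-m)(g-m)-(r-m)(r-m+1)+n=(r-m)(i-2)+n.
\]

Now fix $m$ and $n$, and put $e=r-m-n$. By \eqref{eqn-gcd}, the data $(K,I,h)$ are parametrized by $\Gamma_i^\circ(m,e)\times M_n$. The lifts $\zeta\in E$ of $h$ form an affine bundle of rank $e$ over this product. The solutions $\alpha$ form a second affine bundle over the first, of rank $(e+n)(i-2)+n$. The two ranks add up to $(e+n)(i-1)$. Finally, \eqref{eqn-U} defines a bijective morphism from the disjoint union of these towers, over all $m$ and $n$, to $\Fano{g-i}$.
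\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-class}]
By Proposition \ref{prop-strata}, $[\Fano{g-i}]$ is the coefficient of $t^r$ in
\[
\Big(\sum_{m,e}[\Gamma_i^\circ(m,e)]\,t^m(\bL^{i-1}t)^e\Big)\Big(\sum_n[M_n]\,(\bL^{i-1}t)^n\Big).
\]
By Lemmas \ref{lem-kronecker} and \ref{lem-divisors}, this product equals
\[
\frac{(1-\bL^{i-1}t)(1-\bL^{2i-1}t^2)\,Z_C(\bL^{i-1}t)}{\prod_{l=0}^{i-1}(1-\bL^lt)\,\prod_{l=i+1}^{2i-1}(1-\bL^lt)}.
\]
Cancelling $1-\bL^{i-1}t$ gives the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm-fano}}\label{sec-proof}
Let $i\geq2$. The virtual Poincar\'e polynomial
\begin{equation}\label{eqn-chi}
\chi_q(Y)=\sum_{k,\nu}(-1)^{k+\nu}\dim\big(\on{gr}^W_\nu H^k_c(Y,\bQ)\big)\,q^\nu
\end{equation}
is a ring homomorphism $K_0(\mathrm{Var})\to\bZ[q]$. It sends $\bL$ to $T=q^2$, and it sends a smooth projective variety to its Poincar\'e polynomial \cite{De}. Write $\lambda_n=\dim\wedge^nH^1(C,\bQ)$. Since $H^*(\Sym^nC,\bQ)=H^*(C^n,\bQ)^{S_n}$, we have Macdonald's formula \cite{Ma}
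\[
\chi_q(Z_C(t))=\frac{\sum_n\lambda_nq^nt^n}{(1-t)(1-Tt)}.
\]
Applying $\chi_q$ to Theorem \ref{thm-class}, we obtain
\begin{equation}\label{eqn-poincare}
\chi_q(\Fano{g-i})=\sum_{n=0}^r\lambda_n\,q^{n(2i-1)}\gamma_{r-n},\qquad\text{where}\quad
\sum_{s\geq0}\gamma_st^s=\frac{1-T^{2i-1}t^2}{\prod_{l=0}^{2i-1}(1-T^lt)}.
\end{equation}
The polynomials $\gamma_s$ have non-negative coefficients, because
\begin{equation}\label{eqn-positive}
\frac{1-T^{2i-1}t^2}{(1-t)(1-T^{2i-1}t)}=\frac1{1-t}+\frac{T^{2i-1}t}{1-T^{2i-1}t}.
\end{equation}
By the $q$-binomial theorem, the coefficient of $t^s$ in $\prod_{l=0}^{2i-1}(1-T^lt)^{-1}$ is
\[
b_s=\prod_{l=1}^{2i-1}\frac{1-T^{s+l}}{1-T^l}.
\]
This product vanishes for $s=-1,-2$, so $\gamma_s=b_s-T^{2i-1}b_{s-2}$ for all $s\geq0$. Put $n=g-j$, so that $r-n=j-i+1$. Using
\[
(1-T^{j+i-1})(1-T^{j+i})-T^{2i-1}(1-T^{j-i})(1-T^{j-i+1})=(1-T^{2i-1})(1-T^{2j}),
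\]
we find
\[
\gamma_{j-i+1}=(1-T^{2j})\frac{\prod_{l=j-i+2}^{i+j-2}(1-T^l)}{\prod_{l=1}^{2i-2}(1-T^l)}.
\]
Since $d_i=r(2i-1)$, equation \eqref{eqn-poincare} becomes
\[
q^{-d_i}\chi_q(\Fano{g-i})=\sum_{j=i-1}^g\lambda_{g-j}\,q^{-(j-i+1)(2i-1)}\gamma_{j-i+1}=\sum_{j=i-1}^g\sum_kN_i(k,j)\,\lambda_{g-j}\,q^k.
\]
The coefficient of $q^k$ on the left is $\dim H^{d_i+k}(\Fano{g-i},\bQ)$. By the hard Lefschetz theorem, $H^{d_i+k}\cong H^{d_i-k}$. This completes the proof. \qed

\subsection{Hodge structures and monodromy}
Let $S$ be the space of square-free forms $D=x^{2g+2}+yR$. Its fundamental group is the braid group $B_{2g+2}$. The equations \eqref{eqn-pencil} and $v^2=D$ define smooth projective families of Fano varieties and of curves over $S$, so $B_{2g+2}$ acts on both sides of Theorem \ref{thm-fano}.

\begin{prop}\label{prop-refined}
The two sides of Theorem \ref{thm-fano}, taken with rational coefficients, are isomorphic
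\begin{enumerate}
\item as Hodge structures, once each summand is Tate twisted to weight $d_i-k$;
\item as representations of $B_{2g+2}$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), replace dimensions in \S\ref{sec-proof} by classes in the Grothendieck ring of polarizable rational Hodge structures, so that $T=[\bQ(-1)]q^2$. The computation is unchanged, and this category is semisimple.

For (2), note that all varieties and morphisms in the proof of Theorem \ref{thm-class} are defined in families over $S$. So that theorem holds in the Grothendieck ring of varieties over $S$. For a variety over $S$, the groups $\on{gr}^W_\nu H^k_c$ of the fibers form local systems on a dense Zariski open subset, compatibly with long exact sequences and products \cite{Sa}. Choose one such subset $S'$ for the finitely many varieties involved, and replace dimensions in \S\ref{sec-proof} by classes of representations of $\pi_1(S')$. We find that the two sides have the same composition factors. Both are semisimple, as is the cohomology of any smooth projective family \cite[II, Th\'eor\`eme 4.2.6]{De}. Since $\pi_1(S')\to\pi_1(S)$ is onto, (2) follows.
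\end{proof}

\begin{remark}
In \cite{CVX} the even sign changes of the diagonal coordinates also act on the cohomology, and they act trivially. This too follows from Proposition \ref{prop-refined}. Let $\sigma_l$ be the action of the $l$-th sign change, and $\beta_l$ that of the standard braid exchanging $a_l$ and $a_{l+1}$. Then $\beta_l\sigma_l\beta_l^{-1}=\sigma_{l+1}$, and $\beta_l^2$ commutes with $\sigma_l$. This braid acts on $H^1(C,\bQ)$ by a Dehn twist, so $\beta_l$ is unipotent, and hence is a polynomial in $\beta_l^2$. Therefore $\sigma_l=\sigma_{l+1}$.
\end{remark}

\begin{remark}\label{rmk-conj}
For $i\geq2$, Conjecture B of \cite{B+} asserts that
\[
[\Fano{g-i}]=\sum_{n=0}^rM_{g,g-i,n}[\Sym^nC]
\]
for explicit polynomials $M_{g,g-i,n}$ in $\bL$, and that these have non-negative coefficients. The latter assertion was proved by Belmans in the appendix to \cite{JS2}. Put $A_l=1-\bL^lt$ and $B_l=1-\bL^{2i-l}t$. Summing the defining formula \cite[(4)]{B+} by the $q$-binomial theorem shows that $\bL^{-n(i-1)}M_{g,g-i,n}$ is the coefficient of $t^{r-n}$ in the quotient of
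\begin{multline*}
1-t\,(\bL^{i-1}B_1B_2B_3+\bL^iA_0A_1A_2)-t^2(\bL^i+\bL^{3i-4})(B_1B_2+\bL A_0B_1+\bL^2A_0A_1)\\
-t^3(\bL^{3i-3}+\bL^{3i-2})(B_1+\bL^2A_0)-t^4\bL^{4i-2}
\end{multline*}
by $\prod_{l=0}^{2i-1}A_l$. The displayed polynomial expands to $(1-\bL^{2i-1}t^2)A_{i-1}A_i$. So the conjectured identity is Theorem \ref{thm-class}, and the non-negativity also follows from \eqref{eqn-positive}.
\end{remark}

\begin{example}
For $i=2$, Theorem \ref{thm-class} and \eqref{eqn-positive} give
\[
[\Fano{g-2}]=\bL^{g-1}[\Sym^{g-1}C]+\sum_{n=0}^{g-2}(\bL^n+\bL^{3g-3-2n})[\Sym^nC].
\]
For the moduli space of rank two bundles with fixed odd determinant, this identity was obtained in \cite{BGM} up to a class annihilated by $1+\bL$. That class therefore vanishes for hyperelliptic curves.
\end{example}

\begin{thebibliography}{CVX}

\bibitem[B+]{B+} P. Belmans, J. Bose, S. Frei, B. Gould, J. Hotchkiss, A. Lamarche, J. Petok, C. Rodriguez Avila and S. Shah, On decompositions for Fano schemes of intersections of two quadrics, arXiv:2403.12517.

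\bibitem[BGM]{BGM} P. Belmans, S. Galkin and S. Mukhopadhyay, Decompositions of moduli spaces of vector bundles and graph potentials, Forum Math. Sigma 11 (2023).

\bibitem[CZ]{CZ} P. Caldero and A. Zelevinsky, Laurent expansions in cluster algebras via quiver representations, Mosc. Math. J. 6 (2006), 411--429.

\bibitem[CE]{CE} G. Cerulli Irelli and F. Esposito, Geometry of quiver Grassmannians of Kronecker type and canonical basis of cluster algebras, arXiv:1003.3037.

\bibitem[CVX]{CVX} T.-H. Chen, K. Vilonen and T. Xue, On the cohomology of Fano varieties and the Springer correspondence, with an appendix by D. Stanton, Adv. Math. 318 (2017), 515--533.

\bibitem[De]{De} P. Deligne, Th\'eorie de Hodge II, III, Publ. Math. IH\'ES 40 (1971), 5--57, and 44 (1974), 5--77.

\bibitem[DR]{DR} U. V. Desale and S. Ramanan, Classification of vector bundles of rank 2 on hyperelliptic curves, Invent. Math. 38 (1976), 161--185.

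\bibitem[Do]{Do} R. Donagi, Group law on the intersection of two quadrics, Ann. Scuola Norm. Sup. Pisa (4) 7 (1980), 217--239.

\bibitem[JS1]{JS1} L. Ji and F. Suzuki, Arithmetic and birational properties of linear spaces on intersections of two quadrics, arXiv:2402.18857.

\bibitem[JS2]{JS2} L. Ji and F. Suzuki, Motivic classes of Fano schemes of lines on intersections of two quadrics, with an appendix by P. Belmans, arXiv:2609.36233.

\bibitem[Ma]{Ma} I. G. Macdonald, The Poincar\'e polynomial of a symmetric product, Proc. Cambridge Philos. Soc. 58 (1962), 563--568.

\bibitem[Mu]{Mu} D. Mumford, Tata lectures on theta II, Progr. Math. 43, Birkh\"auser, 1984.

\bibitem[Re]{Re} M. Reid, The complete intersection of two or more quadrics, Ph.D. thesis, Cambridge, 1972.

\bibitem[Sa]{Sa} M. Saito, Mixed Hodge modules, Publ. Res. Inst. Math. Sci. 26 (1990), 221--333.

\bibitem[Sz]{Sz} C. Sz\'ant\'o, On the cardinalities of Kronecker quiver Grassmannians, arXiv:0903.1928.

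\end{thebibliography}
\end{document}
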